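\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{trace}
\numberwithin{equation}{section}

\begin{document}

\title{Weak Approximation of $G$-Expectations\\ by Optional Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolinsky, Nutz and Soner showed that worst-case expectations over discrete-time martingales with uncertain covariance converge to the $G$-expectation. We give a short proof of their theorem, in any dimension and with degenerate volatility allowed. It rests on the observation that a continuous martingale, sampled at suitably randomized exit times from small balls, is itself one of the discrete models.
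\end{abstract}

{\small
\noindent\emph{Keywords} $G$-expectation, volatility uncertainty, Donsker theorem, Skorokhod embedding

\noindent\emph{AMS Subject Classifications} 60F17, 60G40, 60G44
}

\section{Introduction}

Peng's $G$-expectation~\cite{Peng07,Peng08} is a sublinear functional on the space of continuous paths. It describes a martingale whose volatility is only known to lie in a convex compact set $\bD$ of matrices. It was first constructed from a nonlinear heat equation, but it can also be written as a worst case over ordinary expectations,
\begin{equation}\label{eq:dual}
  \cE_\bD(\xi)=\sup_{P\in\cP_\bD}E^P[\xi],
\end{equation}
where $\cP_\bD$ consists of the martingale laws with volatility in $\bD$; see~\cite{DHP,DM} and \cite[Remark~3.6]{DNS}. As in~\cite{DNS}, we take~\eqref{eq:dual} as the definition.

Dolinsky, Nutz and Soner~\cite{DNS} formed the analogous supremum over martingales with $n$ steps, constraining both the conditional covariance and the length of each step, and proved that it converges to~\eqref{eq:dual}. One of the two inequalities comes from compactness. The other takes most of the effort, because an arbitrary law in $\cP_\bD$ has to be approximated by admissible discrete laws. In~\cite{DNS}, the martingale is written as a Brownian integral, and the integrand is made piecewise constant, freed of extra randomness and smoothed. The Brownian motion is then replaced by a random walk, using Donsker's theorem and a stability theorem for stochastic integrals. The related limit theorems in~\cite{Criens,Li} also rely on the density of regular integrands. A second route, due to Dolinsky~\cite{Dol}, combines a strong invariance principle for martingales with dynamic programming; it yields convergence rates for a different discrete model and locally Lipschitz functionals.

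In this note we keep the martingale and choose only the times at which it is observed. Let $h$ be the time step and let $\alpha\le\beta$ be bounds for the trace on $\bD$. By optional sampling and convexity, an increment over a random interval of conditional mean length $h$ has conditional covariance in $h\bD$. On average, the martingale needs at most time $h$ to move a distance $\sqrt{\alpha h}$, and at least time $h$ to move a distance $\sqrt{\beta h}$. We let a biased coin choose between these two distances so that the mean duration is exactly $h$. The sampled process then satisfies both constraints, and it is close to the original path because the sampling times obey a law of large numbers. No integral representation, density theorem, central limit theorem or dynamic programming is needed.

The method descends from Skorokhod's embedding proof of the invariance principle~\cite{Sko}. Exit times tuned to have mean $h$ are used for scalar diffusions by Ankirchner, Kruse and Urusov~\cite{AKU}. The closest work is that of Gottesman and Dolinsky~\cite{GD}, who approximate Dynkin games by embedding a tree into a scalar martingale with uncertain, nondegenerate volatility. What we add is the choice between two radii, which meets the constraints of~\cite{DNS} exactly and in every dimension. For the compactness half we follow~\cite{DNS}, but shorten the argument by the standard device of passing to the limit jointly with the compensator (cf.~\cite[Chapter~IX]{JS}).

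Section~\ref{se:main} states the theorem and compares it with the formulation in~\cite{DNS}. Section~\ref{se:proof} contains the proof.

\section{Main Result}\label{se:main}

Let $d\in\N$ and $T\in(0,\infty)$. We write $|\cdot|$ for the Euclidean norm, $\S^d$ for the symmetric $d\times d$ matrices and $x'$ for the transpose of a column vector~$x$. Throughout, $\bD\subseteq\S^d$ is a nonempty convex compact set of nonnegative definite matrices, and $\alpha,\beta$ are constants with
\begin{equation}\label{eq:trace}
  0\le\alpha\le\tr\Gamma\le\beta<\infty\quad\mbox{for all }\Gamma\in\bD.
\end{equation}

\paragraph{Continuous-Time Formulation.}
The space $\Omega=C([0,T];\R^d)$ carries the supremum norm $\|\cdot\|_\infty$ and the coordinate process $B$. Let $\cP_\bD$ be the set of laws on $\Omega$ under which $B$ is a martingale in its own filtration, $B_0=0$, and the covariation matrix $\br{B}$ is absolutely continuous with $d\br{B}_t/dt\in\bD$ almost everywhere.

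\paragraph{Discrete-Time Formulation.}
For $n\in\N$ put $h=T/n$. Let $X^n$ be the coordinate process on $(\R^d)^{n+1}$, with natural filtration $(\cF^n_k)_{k=0}^n$ and increments $\Delta X^n_k=X^n_k-X^n_{k-1}$. Let $\cP^n$ be the set of laws $P$ under which $X^n$ is a martingale, $X^n_0=0$, and, almost surely for $k=1,\dots,n$,
\begin{equation}\label{eq:constraints}
  E^P[\Delta X^n_k(\Delta X^n_k)'\,|\,\cF^n_{k-1}]\in h\bD,\qquad
  \alpha h\le|\Delta X^n_k|^2\le\beta h .
\end{equation}

\paragraph{Continuous-Time Limit.}
Given vectors or matrices $x_0,\dots,x_n$, we denote by $\widehat x$ the path on $[0,T]$ which equals $x_k$ at time $kh$ and is affine between these times. The theorem of Dolinsky, Nutz and Soner reads as follows.

\begin{theorem}\label{th:main}
Suppose that $\xi:\Omega\to\R$ is continuous and that there are $c,p>0$ with $|\xi(\omega)|\le c(1+\|\omega\|_\infty)^p$ for all $\omega$. Then
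\begin{equation}\label{eq:limit}
  \lim_{n\to\infty}\,\sup_{P\in\cP^n}E^P[\xi(\widehat{X^n})]=\sup_{P\in\cP_\bD}E^P[\xi].
\end{equation}
\end{theorem}

\begin{remark}\label{rk:constants}
(i) Condition~\eqref{eq:trace} cannot be weakened. Indeed, we have $E^P|X^n_n|^2\in[\alpha T,\beta T]$ for $P\in\cP^n$, whereas $E^P|B_T|^2$ takes every value $T\tr\Gamma$, $\Gamma\in\bD$, as $P$ ranges over $\cP_\bD$. Hence~\eqref{eq:limit} for $\xi(\omega)=\pm|\omega_T|^2$ forces~\eqref{eq:trace}.

(ii) Let $r$ and $R$ be the smallest and the largest eigenvalue occurring in~$\bD$. In~\cite[Theorem~2.2]{DNS} the constants are printed as $h=1/n$, $\alpha=d^2r$ and $\beta=d^2R$. The first presupposes $T=1$. The second can violate~\eqref{eq:trace} when $d\ge2$; if $\bD$ contains only the identity matrix, it makes $\cP^n$ empty. The factor $d^2$ stems from normalizing a random vector with orthonormal components to have length $d$ rather than $\sqrt d$. With this corrected, the constants are $\alpha=dr$ and $\beta=dR$, and these satisfy~\eqref{eq:trace}. Thus Theorem~\ref{th:main} contains the corrected statement, with either value of $\beta$. By~(i), it also contains the printed statement whenever that is true.
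\end{remark}

\section{Proofs and Ramifications}\label{se:proof}

We prove the two inequalities in~\eqref{eq:limit} in turn. Apart from optional sampling, Doob's inequality and basic facts on weak convergence, we use the Burkholder--Davis--Gundy inequalities; all of these can be found in~\cite{Kal}. The latter state that for $q\ge2$ there is $C_q=C_q(d)$ such that
\begin{equation}\label{eq:BDG}
  C_q^{-1}E[S^{q/2}]\le E\big[\sup\nolimits_t|L_t|^q\big]\le C_qE[S^{q/2}]
\end{equation}
whenever $L$ starts at $0\in\R^d$ and is either a discrete-time martingale with $S=\sum_k|\Delta L_k|^2$, or a continuous local martingale with $S=\tr\br{L}_\infty$.

\subsection{First Inequality}

Our first goal is
\begin{equation}\label{eq:first}
  \limsup_{n\to\infty}\,\sup_{P\in\cP^n}E^P[\xi(\widehat{X^n})]\le\sup_{P\in\cP_\bD}E^P[\xi].
\end{equation}

\begin{lemma}\label{le:moments}
For $q\ge2$, $P\in\cP^n$ and $0\le s\le t\le T$,
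\[
  E^P\|\widehat{X^n}\|_\infty^q\le C_q(\beta T)^{q/2},\qquad
  E^P|\widehat{X^n_t}-\widehat{X^n_s}|^q\le C_q(\beta(t-s))^{q/2}.
\]
The first bound also holds for $B$ under any $P\in\cP_\bD$.
\end{lemma}

\begin{proof}
For the first bound, apply~\eqref{eq:BDG} with $S\le\beta T$. For the second, write $\widehat{X^n_t}-\widehat{X^n_s}=\sum_k\theta_k\Delta X^n_k$ with constants $\theta_k\in[0,1]$ summing to $(t-s)/h$, and apply~\eqref{eq:BDG} with $S=\sum_k\theta_k^2|\Delta X^n_k|^2\le\beta(t-s)$.
\end{proof}

In particular, all expectations in~\eqref{eq:limit} are bounded, and $\xi(\widehat{X^n})$ is bounded in $L^2(P)$ uniformly in $n$ and $P\in\cP^n$. By uniform integrability, for any $P^n\in\cP^n$ and along any subsequence,
\begin{equation}\label{eq:UI}
  P^n\circ(\widehat{X^n})^{-1}\to Q\ \mbox{ weakly}
  \quad\Longrightarrow\quad E^{P^n}[\xi(\widehat{X^n})]\to E^Q[\xi].
\end{equation}

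\begin{lemma}\label{le:compact}
Let $P^n\in\cP^n$. Every subsequence of the laws $P^n\circ(\widehat{X^n})^{-1}$ has a further subsequence that converges weakly to an element of $\cP_\bD$.
\end{lemma}

\begin{proof}
Set $A^n_k=\sum_{j\le k}E^{P^n}[\Delta X^n_j(\Delta X^n_j)'\,|\,\cF^n_{j-1}]$. The slopes of $\widehat{A^n}$ lie in the convex set $\bD$, so $\widehat{A^n}$ takes values in
\[
  \cK=\{A\in C([0,T];\S^d):\ A_0=0,\ A_t-A_s\in(t-s)\bD\mbox{ for }s\le t\},
\]
which is compact by the Arzel\`a--Ascoli theorem. The laws of $\widehat{X^n}$ are tight by Kolmogorov's criterion and Lemma~\ref{le:moments} with $q=4$. Along a further subsequence, $Z^n=(\widehat{X^n},\widehat{A^n})$ therefore converges in law to some $Z=(M,A)$ with values in $\Omega\times\cK$.

Let $\varphi(x,a)$ stand for either $x$ or $xx'-a$, so that $\varphi(X^n_k,A^n_k)$ is a $P^n$-martingale. Fix $s<t$ and a bounded continuous function $H$ of the path on $[0,s]$. If $s_n,t_n$ denote $s,t$ rounded up to multiples of $h$, then
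\[
  E^{P^n}\big[H(Z^n)\{\varphi(Z^n_{t_n})-\varphi(Z^n_{s_n})\}\big]=0.
\]
The steps of $Z^n$ tend to zero uniformly, so the integrand converges in law to $H(Z)\{\varphi(Z_t)-\varphi(Z_s)\}$. It is bounded in $L^2$ by Lemma~\ref{le:moments}, so the limit has mean zero. Thus $M$ and $MM'-A$ are martingales in the filtration of $Z$. Since $A\in\cK$, we conclude that $\br{M}=A$ is Lipschitz with derivative in $\bD$ almost everywhere. Passing to the filtration of $M$ preserves both the martingale property and the quadratic covariation. Hence the law of $M$ is in $\cP_\bD$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:first}]
Choose $P^n\in\cP^n$ within $1/n$ of the supremum, and a subsequence along which the upper limit is attained. Now apply Lemma~\ref{le:compact} and~\eqref{eq:UI}.
\end{proof}

\subsection{Second Inequality}

It remains to show that
\begin{equation}\label{eq:second}
  \liminf_{n\to\infty}\,\sup_{P\in\cP^n}E^P[\xi(\widehat{X^n})]\ge\sup_{P\in\cP_\bD}E^P[\xi].
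\end{equation}
We deduce this from the following sampling result, which is proved afterwards.

\begin{proposition}\label{pr:sampling}
Let $(M_t)_{t\ge0}$ be a continuous martingale with $M_0=0$ and $\br{M}_t=\int_0^ta_s\,ds$, where $a_s\in\bD$ and $\tr a_s\ge\delta$ for a constant $\delta>0$. Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $(0,1)$ and independent of $M$. For each $n$ there are random times $0=\tau_0\le\dots\le\tau_n<\infty$ such that
\begin{enumerate}
  \item[\textup{(i)}] the law of $(M_{\tau_k})_{k=0}^n$ belongs to $\cP^n$,
  \item[\textup{(ii)}] $E[\max_k|\tau_k-kh|^2]\le C/n$, with $C$ independent of $n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of~\eqref{eq:second}]
If $\bD=\{0\}$, both sides equal $\xi(0)$. Otherwise, fix $\Gamma\in\bD$ with $\tr\Gamma>0$. Let $B$ have law $P\in\cP_\bD$, and let $N$ be an independent Brownian motion with covariance matrix $\Gamma$. For $\lambda\in(0,1)$, we mix the two (cf.\ the regularization in~\cite[Proposition~3.5]{DNS}) and continue beyond time $T$:
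\[
  M_t=\sqrt{1-\lambda}\,B_{t\wedge T}+\sqrt\lambda\,N_{t\wedge T}+(N_t-N_{t\wedge T}),\qquad t\ge0.
\]
The volatility of $M$ is $(1-\lambda)\,d\br{B}_t/dt+\lambda\Gamma$ before $T$ and $\Gamma$ afterwards. Hence Proposition~\ref{pr:sampling} applies with $\delta=\lambda\tr\Gamma$.

Put $Y^n_k=M_{\tau_k}$ and $\eta_n=h+\max_k|\tau_k-kh|$. For $t\in[(k-1)h,kh]$, the point $\widehat{Y^n_t}$ is a convex combination of $M_{\tau_{k-1}}$ and $M_{\tau_k}$, so that
\[
  \sup_{t\le T}|\widehat{Y^n_t}-M_t|\le\sup\{|M_u-M_t|:\ t\le T,\ |u-t|\le\eta_n\}.
\]
This tends to zero in probability, since $\eta_n$ does by~(ii) and $M$ is continuous. By~(i) and~\eqref{eq:UI}, the left-hand side of~\eqref{eq:second} is therefore at least $E[\xi(M|_{[0,T]})]$. As $\lambda\to0$, this expectation tends to $E^P[\xi]$ by dominated convergence, because $|M|\le|B|+|N|$ on $[0,T]$. Since $P$ was arbitrary, \eqref{eq:second} follows.
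\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sampling}]
Let $\cG_t$ be generated by $(M_s)_{s\le t}$ and all the $U_k$. By independence, $M$ is a martingale in this filtration, and all stopping times below refer to it.

\emph{1.~Exit times.} For a finite stopping time $\rho$, define $\rho^-\le\rho^+$ by
\begin{align*}
  \rho^-&=\inf\{t\ge\rho:\ |M_t-M_\rho|^2=\alpha h\},\\
  \rho^+&=\inf\{t\ge\rho:\ |M_t-M_\rho|^2=\beta h\}.
\end{align*}
Let $\tau$ be any stopping time with $\rho\le\tau\le\rho^+$. Then $L_t=M_{t\wedge\tau}-M_{t\wedge\rho}$ is a martingale with $|L|^2\le\beta h$ and $\tr\br{L}_\infty\ge\delta(\tau-\rho)$. Hence~\eqref{eq:BDG} gives
\begin{equation}\label{eq:duration}
  E[(\tau-\rho)^2]\le C_4(\beta h/\delta)^2.
\end{equation}
In particular, $\rho^+$ is finite. Optional sampling of the uniformly integrable martingales $L$ and $LL'-\br{L}$ yields, for every $\sigma$-field $\cH\subseteq\cG_\rho$,
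\begin{equation}\label{eq:sampling}
\begin{gathered}
  E[M_\tau-M_\rho\,|\,\cH]=0,\\
  E[(M_\tau-M_\rho)(M_\tau-M_\rho)'\,|\,\cH]=E\Big[\int_\rho^\tau a_t\,dt\,\Big|\,\cH\Big].
\end{gathered}
\end{equation}
Write $e^\pm=E[\rho^\pm-\rho\,|\,\cH]$. Taking the trace in~\eqref{eq:sampling} for $\tau=\rho^\pm$ and using~\eqref{eq:trace}, we find $\alpha h\ge\alpha e^-$ and $\beta h\le\beta e^+$. Since $\beta\ge\delta>0$, and since $\rho^-=\rho$ if $\alpha=0$, it follows that
\begin{equation}\label{eq:between}
  e^-\le h\le e^+.
\end{equation}

\emph{2.~Randomization.} We construct stopping times $\tau_k$ recursively from $\tau_0=0$, in such a way that $\tau_k$ is a function of $M,U_1,\dots,U_k$. Given $\tau_0,\dots,\tau_{k-1}$, apply Step~1 to $\rho=\tau_{k-1}$ and
\[
  \cH=\cH_{k-1}:=\sigma(\tau_j,M_{\tau_j}:\ j\le k-1).
\]
By~\eqref{eq:between}, there is an $\cH_{k-1}$-measurable $\pi\in[0,1]$ with $\pi e^-+(1-\pi)e^+=h$. Set
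\[
  \tau_k=\rho^-\ \mbox{ on }\{U_k\le\pi\},\qquad \tau_k=\rho^+\ \mbox{ on }\{U_k>\pi\}.
\]
This is a stopping time because $\{U_k\le\pi\}\in\cG_\rho$. The variable $U_k$ is independent of $(M,U_1,\dots,U_{k-1})$, which determines $\rho$, $\rho^\pm$ and $\cH_{k-1}$. Therefore
\begin{equation}\label{eq:mean}
  E[\tau_k-\tau_{k-1}\,|\,\cH_{k-1}]=\pi e^-+(1-\pi)e^+=h.
\end{equation}

\emph{3.~Verification.} Let $Y_k=M_{\tau_k}$. By construction, $|\Delta Y_k|^2$ equals $\alpha h$ or $\beta h$. Now use~\eqref{eq:sampling} with $\rho=\tau_{k-1}$, $\tau=\tau_k$ and $\cH=\sigma(Y_0,\dots,Y_{k-1})\subseteq\cH_{k-1}$. The first identity shows that $Y$ is a martingale. Being closed and convex, $\bD$ is an intersection of countably many half-spaces $\{\ell\le b\}$ with $\ell$ linear. For each of them, the second identity and~\eqref{eq:mean} give
\[
  \ell\big(E[\Delta Y_k(\Delta Y_k)'\,|\,\cH]\big)\le b\,E[\tau_k-\tau_{k-1}\,|\,\cH]=bh.
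\]
Thus the conditional covariance lies in $h\bD$, and~(i) holds.

Finally, $\tau_k-kh$ is an $(\cH_k)$-martingale by~\eqref{eq:mean}. Doob's inequality and~\eqref{eq:duration} yield
\[
  E\big[\max_k|\tau_k-kh|^2\big]\le4\sum_{k=1}^nE[(\tau_k-\tau_{k-1})^2]\le\frac{4C_4\beta^2T^2}{\delta^2n},
\]
which is~(ii).
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
(i) The sampled martingale uses only two step lengths. Hence Theorem~\ref{th:main} remains true if the second condition in~\eqref{eq:constraints} is tightened to $|\Delta X^n_k|^2\in\{\alpha h,\beta h\}$. For $d=1$ and $\bD=[r,R]$, it thus suffices to consider martingale laws on the fixed tree with steps $\pm\sqrt{rh}$ and $\pm\sqrt{Rh}$.

(ii) The longer argument in~\cite{DNS} also gives a supplementary result, \cite[Theorem~3.8]{DNS}, for integrals with respect to a fixed random walk or Brownian motion. That result is not needed for Theorem~\ref{th:main}, and we do not reprove it.
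\end{remark}

\end{document}
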